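\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainThm}{Theorem \ref{dgDuality}}
\newtheorem*{treeProp}{Proposition \ref{trees}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cob}{\operatorname{Cob}}
\newcommand{\TL}{\mathcal{T}\hskip-2pt\mathcal{L}}
\newcommand{\cotimes}{\mathbin{\bar\otimes}}
\newcommand{\ket}[1]{|{#1}\rangle}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title{Duality for complexes of cobordisms by folding}
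\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hogancamp's duality theorem for unbounded complexes over Bar-Natan's categories. The isomorphism is induced by one explicit map, which folds a half-space shut and makes naturality an equality of surfaces. We then compute the endomorphisms of categorified spin networks on trees directly from the theorem.
\end{abstract}

\maketitle

\section{Introduction}

In Bar-Natan's approach \cite{B-N05} to Khovanov homology \cite{Kh00}, a tangle with $m$ upper and $n$ lower endpoints determines a chain complex over a category $\TL^m_n$ of planar diagrams and cobordisms. The categorified Jones-Wenzl projectors of Cooper and Krushkal \cite{CK12}, and the spin networks made from them, are unbounded complexes over the same categories. Hogancamp's study \cite{H12} of morphisms between these complexes rests on the following result, which is Theorem 4.12 of that paper.

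\begin{mainThm}
For arbitrary chain complexes $A,B$ over $\TL^m_n$, we have
\[
\Hom^\bullet(A,B)\cong q^{(m+n)/2}\,\ket{\Tr(B\cotimes A^\vee)},
\]
naturally with respect to all homogeneous maps in $A$ and $B$.
\end{mainThm}

Here $A^\vee$ is the reflection of $A$ with its gradings reversed, $\cotimes$ is stacking, totalized by direct products, $\Tr$ is the planar closure, and $\ket{C}=\Hom^\bullet(\emptyset,C)$.

The proof in \cite{H12} reduces to diagrams without circles, constructs unit and saddle cobordisms, and checks two zigzag identities by isotopy. It then shows that $f^\vee$ is adjoint to $f$ by cutting $f$ into saddles and dots, with a further isotopy for a saddle. Clark, Morrison and Walker \cite[Proposition 3.1]{CMW09} prove the corresponding duality for complexes of tangles, also by constructing inverse maps, one elementary tangle at a time. One can instead define morphism spaces as evaluations of closed diagrams, as in \cite{Kh02,GMW26}; the work then moves to constructing composition and verifying its properties.

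Behind all of these lies a folklore idea, which is also our starting point: a cobordism can be bent until both of its ends face the same way (see \cite{He16} for cups and caps). In its usual form this leaves naturality to an isotopy, between the bent composite and the composite of the bent pieces. Our contribution is a choice of bending for which these are \emph{the same surface}. We place cobordisms in a half-space, regard the half-space as a book lying open at $180^\circ$, and open the book to $360^\circ$. This map is the identity on the upper end of a cobordism, and on the lower end it is exactly the rotation which defines $(\ )^\vee$. That is naturality. The map is a diffeomorphism away from the half-plane where the covers meet, and anything compact can be lowered off that half-plane. That is bijectivity.

Thus the only isotopy in the proof is a vertical translation. We need no units, saddles, Morse decompositions, removal of circles, or bases of morphism spaces. Of Bar-Natan's relations we use only that they are local and homogeneous.

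In \cite{H12} the theorem is combined with a graphical calculus for projectors and their duals to compute morphisms between small spin networks. We do not reprove that calculus, since the computations can be made without it. The following contains Propositions 5.14 and 5.15 of \cite{H12}.

\begin{treeProp}
Let $N$ be a categorified spin network on a tree, with $2r$ endpoints.
\begin{enumerate}
\item $\End^\bullet(N)\simeq q^r\ket{\widehat N}$, where $\widehat N$ is the double of $N$.
\item If $M$ has the same tree and boundary labels as $N$, and a smaller label on some edge, then $\Hom^\bullet(M,N)\simeq 0$.
\end{enumerate}
\end{treeProp}

Related pairings of spin networks on surfaces are computed in \cite[Theorem 6.33]{HRW24}.

\textbf{Organization of the paper.} Section \ref{setupSection} fixes definitions and signs. Section \ref{dualitySection} is the whole proof of the theorem. Section \ref{networkSection} gives the application, using a standard lemma proved in the appendix (section \ref{appendix}).

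\section{The cobordism categories}\label{setupSection}

The categories and functors below are those of \cite{H12}, written in convenient coordinates. Put $r=(m+n)/2$.

\subsection{Diagrams and cobordisms}
The picture $\Tr(b\otimes a^\vee)$ has a box containing $b$ above a box containing the reflection of $a$, and is closed by $m$ nested arcs on the right. Draw the boxes and arcs symmetrically about the $x$-axis. The half-plane $H=\{y\geq0\}$ then consists of the upper box and a collar, across which $2r$ disjoint strands run out to a set $\mathbf p\subset\partial H$. Attaching a collar does not change a cobordism category, so we use $H$ in place of the box. Likewise we give cobordisms infinite collars in the height direction $z$.

\begin{definition}\label{cobDef}
A \emph{diagram} is a compact smooth 1-manifold $a\subset H$ with $\partial a=a\cap\partial H=\mathbf p$, ending in segments perpendicular to $\partial H$. A \emph{cobordism} $a\to b$ is a properly embedded smooth surface in $H\times\R$, with finitely many dots, which agrees
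\begin{itemize}
\item[(i)] with $(a\times(-\infty,0])\cup(b\times[0,\infty))$ outside a large ball, and
\item[(ii)] with the planes $\{x\in\mathbf p\}$ near the \emph{wall} $W=\{y=0\}$.
\end{itemize}
Agreement always includes the absence of dots. Closed diagrams in $\R^2$ and their cobordisms in $\R^3$ are defined in the same way, with no wall.
\end{definition}

A \emph{move} is an ambient isotopy with compact support in the interior, or one of Bar-Natan's relations applied in an interior ball. (The relations say that spheres with $0,1,2,3$ dots equal $0,1,0,\alpha$; that a neck is the sum of the two ways of compressing it and dotting one side; and that a handle is twice a dot.) The objects of $\Cob^m_n$ are shifted diagrams $q^ka$. The morphisms are $\Z[\alpha]$-linear combinations of cobordisms modulo moves, composed by splicing a translate of one surface into the end of another. The grading is given by $\deg\alpha=4$ and
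\begin{equation}\label{degree}
\deg(S:q^ka\to q^lb)=l-k-\chi(S)+r+2\,\#\{\text{dots}\}.
\end{equation}
For closed diagrams the term $r$ is absent.

The contravariant functor $(\ )^\vee$ reflects diagrams in the $x$-axis, negates shifts, and acts on cobordisms by the rotation $\rho(x,y,z)=(x,-y,-z)$. In our coordinates the closure is just a union:
\begin{equation}\label{closure}
\Tr(b\otimes a^\vee)=b\cup a^\vee,\qquad \Tr(g\otimes f^\vee)=g\cup\rho(f).
\end{equation}

\subsection{Chain complexes}\label{signs}
Let $\TL^m_n$ be the category of finite formal sums of objects of $\Cob^m_n$, with matrices as morphisms; $(\ )^\vee$ transposes matrices. Its enlargement $(\TL^m_n)^\Pi$ has countable formal products as objects, and finite sums of homogeneous row-finite matrices as morphisms.

For complexes $A,B$, the bigraded module $\Hom^\bullet(A,B)$ is spanned by the bihomogeneous maps $h=(h_i:A^i\to B^{i+|h|})_{i\in\Z}$. Put
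\[
L_g(h)=g\circ h,\qquad R_f(h)=(-1)^{|f||h|}h\circ f.
\]
The differential of $\Hom^\bullet(A,B)$ is $L_{d_B}-R_{d_A}$.

The dual complex has $(A^\vee)^{-i}=(A^i)^\vee$. For homogeneous $f:A'\to A$, the map $f^\vee$ acts on $(A^i)^\vee$ by $(-1)^{i|f|}(f_{i-|f|})^\vee$, and the differential of $A^\vee$ is $-d_A^\vee$. Finally,
\[
(B\cotimes A^\vee)^k=\prod_{j-i=k}B^j\otimes(A^i)^\vee .
\]
The map $g\cotimes f^\vee$ carries the Koszul sign $(-1)^{j|f|}$ on the displayed factor, and the differential is $d_B\cotimes1-1\cotimes d_A^\vee$.

\section{Duality}\label{dualitySection}

\subsection{Ordinary duality}
We begin with single diagrams, which are allowed to contain circles.

\begin{proposition}\label{ordinary}
For $a,b\in\Cob^m_n$ there are graded isomorphisms $\phi:\Hom(a,b)\to q^r\ket{\Tr(b\otimes a^\vee)}$ such that
\begin{equation}\label{natural}
\phi(g\circ h\circ f)=\Tr(g\otimes f^\vee)\circ\phi(h)
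\end{equation}
for all $f:a'\to a$, $h:a\to b$ and $g:b\to b'$.
\end{proposition}

The isomorphism will send a surface to its image under the following map.

\begin{definition}
Write $(y,z)=(s\sin\theta,s\cos\theta)$, so that $H\times\R$ is the region $0\leq\theta\leq\pi$. Fix a diffeomorphism $\kappa:[0,\pi]\to[0,2\pi]$ with $\kappa(\theta)=\theta$ for $\theta\leq\pi/4$ and $\kappa(\theta)=\theta+\pi$ for $\theta\geq3\pi/4$. The \emph{fold} is
\[
F:H\times\R\to\R^3,\qquad (x,s,\theta)\mapsto(x,s,\kappa(\theta)).
\]
\end{definition}

By inspection, $F$ has three properties.
\begin{itemize}
\item[(F1)] It preserves $x$ and $s$, hence balls about the origin.
\item[(F2)] It is the identity where $z\geq y$, and it is $\rho$ where $z\leq-y$.
\item[(F3)] It folds $W$ onto the \emph{slit} $\Sigma=\{y=0,\ z\geq0\}$ by $z\mapsto|z|$, and it maps $\{y>0\}$ diffeomorphically onto $\R^3\smallsetminus\Sigma$.
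\end{itemize}
Schematically, with the $x$-direction suppressed:
\[
\begin{tikzpicture}
\fill[black!10] (0,-1.9) rectangle (1,1.9);
\draw (1,-1.9)--(1,1.9) (0,1.1)--(1,1.1) (0,-1.1)--(1,-1.1);
\draw[very thick] (0,-1.9)--(0,1.9) node[above]{$W$};
\node at (.5,1.5) {$g$};
\node at (.5,0) {$h$};
\node at (.5,-1.5) {$f$};
\draw[->] (1.8,0)--(3.2,0) node[midway,above]{$F$};
\begin{scope}[xshift=5cm]
\fill[black!10] (-1,1.9)--(-1,0) arc (180:360:1)--(1,1.9)--cycle;
\draw (-1,1.9)--(-1,0) arc (180:360:1)--(1,1.9) (-1,1.1)--(1,1.1);
\draw[very thick] (0,0)--(0,1.9) node[above]{$\Sigma$};
\node at (.5,1.5) {$g$};
\node at (-.5,1.5) {$\rho(f)$};
\node at (0,-.45) {$F(h)$};
\end{scope}
\end{tikzpicture}
\]

\begin{proof}[Proof of proposition \ref{ordinary}]
Put $c=b\cup a^\vee$. Call a cobordism $\emptyset\to c$ \emph{clear} if it agrees with the planes $\{x\in\mathbf p\}$, equivalently with $c\times\R$, near $\Sigma$. Let $V$ be the module spanned by clear cobordisms modulo moves supported off $\Sigma$.

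\textbf{Step 1: folding.} By (F1) and (F2), condition (i) of definition \ref{cobDef} for $S$ says that $F(S)$ agrees with $c\times[0,\infty)$ outside a large ball. By (F1) and (F3), condition (ii) says that $F(S)$ agrees with $\{x\in\mathbf p\}$ near $\Sigma$. So $S\mapsto F(S)$ is a bijection from cobordisms $a\to b$ to clear cobordisms. By (F3) it matches moves with moves supported off $\Sigma$. Hence $\Hom(a,b)\cong V$.

\textbf{Step 2: lowering.} We show that the evident map $V\to\ket c$ is bijective. For a cobordism $Z:\emptyset\to c$ and $t\geq0$, put $Z_t=Z-(0,0,t)$. Then
\begin{equation}\label{slide}
Z_t=Z\text{ in }\ket c,\qquad\text{and}\qquad Z_t=Z\text{ in }V\text{ if $Z$ is clear.}
\end{equation}
Indeed, $Z$ agrees with $c\times\R$ on a region $E=\{z>R\}$; if $Z$ is clear we may add to $E$ an $\varepsilon$-neighborhood of $\Sigma$. Upward translation maps $E$ into itself, so every $Z_t$ agrees with $c\times\R$ on $E$, and $\partial_z$ is tangent to $Z_t$ there. The family $(Z_t)_{0\leq t\leq T}$ is therefore produced by the flow of $-\lambda\partial_z$, for any bump function $\lambda$ equal to $1$ near the compact set $\bigcup_{0\leq t\leq T}Z_t\smallsetminus E$. If $Z$ is clear, we choose $\lambda$ with support off $\Sigma$. This proves \eqref{slide}.

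Now for any $Z$ and all large $t$, the surface $Z_t$ is clear, and by \eqref{slide} its class in $V$ does not depend on $t$. The support of a move is compact, so it misses $\Sigma$ once lowered far enough. Thus $Z\mapsto Z_t$, $t\gg0$, defines a map $\ket c\to V$, which is a two-sided inverse by \eqref{slide}. Together with step 1, this shows that $\phi(S):=F(S)$ is an isomorphism.

\textbf{Step 3: naturality.} By linearity, assume that $f,g,h$ are cobordisms, and choose $R$ so that all three lie in $\{y\leq R\}$. Form $g\circ h\circ f$ by splicing $g$ and $f$ into the two ends of $h$, at heights $|z|>2R$. By (F2), $F$ fixes the inserted copy of $g$ and carries that of $f$ to $\rho(f)$. Hence $F(g\circ h\circ f)$ is the surface $F(h)$ with $g\cup\rho(f)$ spliced into its end. In view of \eqref{closure}, this is \eqref{natural}.

\textbf{Step 4: degree.} The surface $F(S)$ is obtained from $S$ by folding each boundary line onto a ray, which does not change the homotopy type. The dots and the shift $l-k$ are also unchanged. So \eqref{degree} gives $\deg F(S)=\deg S-r$.
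\end{proof}

\subsection{Differential graded duality}

\begin{theorem}\label{dgDuality}
For arbitrary chain complexes $A,B$ over $\TL^m_n$, there are isomorphisms of complexes of graded $\Z[\alpha]$-modules
\[
\phi_{A,B}:\Hom^\bullet(A,B)\to q^{(m+n)/2}\ket{\Tr(B\cotimes A^\vee)}.
\]
For all homogeneous $f:A'\to A$ and $g:B\to B'$, not necessarily chain maps, they satisfy
\begin{equation}\label{dgNatural}
\phi_{A',B'}\circ L_g\circ R_f=\ket{\Tr(g\cotimes f^\vee)}\circ\phi_{A,B}.
\end{equation}
\end{theorem}

\begin{proof}
Fix a bidegree $(k,l)$, and consider the pairs $(a,b)$ in which $a$ is one of the diagrams of some $A^i$ and $b$ is one of the diagrams of $A^{i+k}$. An element of the source is an arbitrary family, indexed by these pairs, of degree $l$ elements of $\Hom(a,b)$. An element of the target is an arbitrary family of degree $l$ elements of $q^r\ket{\Tr(b\otimes a^\vee)}$, since a matrix with one column is always row-finite. Applying $\phi$ to each entry gives a bigraded isomorphism $\phi_{A,B}$.

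Equation \eqref{dgNatural} is \eqref{natural} applied entry by entry, provided the signs agree. By section \ref{signs}, an entry $A^i\to B^j$ acquires the sign $(-1)^{(j-i)|f|}$ on the left and $(-1)^{j|f|}(-1)^{i|f|}$ on the right, so they do. Taking $(f,g)=(1,d_B)$ and $(d_A,1)$ in \eqref{dgNatural} and subtracting shows that $\phi_{A,B}$ is a chain map.
\end{proof}

\begin{remark}
This is the same isomorphism as in \cite{H12}. If $a$ has no circles, then $F(a\times\R)$ is the union $\eta_a$ of $r$ disks bounding $a\cup a^\vee$. So \eqref{natural} gives $\phi(h)=\Tr(h\otimes1)\circ\eta_a$, which is the definition used there.
\end{remark}

\section{Spin networks on trees}\label{networkSection}

\subsection{Projectors and networks}
We take one result from \cite[Theorem 3.2]{CK12}, with the homological grading reversed. For each $n$ there is a complex $P_n$ over $\TL^n_n$, in non-positive degrees, such that:
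\begin{itemize}
\item[(P1)] $P_n^0$ is the identity diagram, and each diagram in negative degree factors through fewer than $n$ strands;
\item[(P2)] joining two adjacent endpoints at the top, or at the bottom, of $P_n$ gives a contractible complex.
\end{itemize}

Let $\Gamma\subset H$ be a tree, possibly a single edge, with leaves on $\partial H$ and all other vertices trivalent. Label each edge $e$ by an integer $n_e\geq0$, so that the labels at each trivalent vertex have even sum and satisfy the triangle inequalities. The \emph{categorified spin network} $N$ is the total complex obtained by placing a box containing $P_{n_e}$ on each edge $e$, and joining the strands of different boxes at each vertex without crossings. Its \emph{double} $\widehat N$ is defined in the same way from the closed graph formed by $\Gamma$ and its mirror image, again with one box per edge.

Since $\Gamma$ is a tree, for each $e$ we may choose an arc $\gamma_e\subset H$ with ends on $\partial H$ which meets the network only by cutting across the middle of the box on $e$. Call a diagram with the same endpoints as $N$ \emph{thin} if, after an isotopy, it crosses some $\gamma_e$ fewer than $n_e$ times.

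\subsection{The computation}

\begin{lemma}\label{thin}
If $a$ is thin, then $\Hom^\bullet(a,N)\cong q^r\ket{\Tr(N\otimes a^\vee)}$ is contractible.
\end{lemma}

\begin{proof}
The isomorphism is theorem \ref{dgDuality}. Suppose that $a$ crosses $\gamma_e$ fewer than $n_e$ times. Split $\ket{\Tr(N\otimes a^\vee)}$ into columns according to the total degree $p\leq0$ of the boxes other than the one on $e$. Each column is a finite sum of shifted complexes $\ket{X}$, where $X$ is $P_{n_e}$ closed up by a fixed diagram. By lemma \ref{columns} it suffices to contract each $X$.

The arc $\gamma_e$ and its mirror image bound a disk containing one end of the box. Outside the box, $X$ crosses the boundary of this disk fewer than $n_e$ times. So one of the $n_e$ strands leaving that end returns to it within the disk, and an innermost such strand joins adjacent endpoints. Remove all circles using the isomorphism $\bigcirc\cong q\emptyset\oplus q^{-1}\emptyset$ of \cite{B-N07}. Then (P2) gives $X\simeq0$.
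\end{proof}

\begin{proposition}\label{trees}
Let $N$ be a categorified spin network on a tree, with $2r$ endpoints.
\begin{enumerate}
\item $\End^\bullet(N)\simeq q^r\ket{\widehat N}$.
\item If $M$ has the same tree and boundary labels as $N$, and a smaller label on some edge, then $\Hom^\bullet(M,N)\simeq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The complex $\Hom^\bullet(M,N)$ is the product over $p\geq0$ of the shifted columns $\Hom^\bullet(M^{-p},N)$, and $R_{d_M}$ raises $p$ by one. In (2) every diagram of $M$ is thin, so lemmas \ref{thin} and \ref{columns} give the claim.

For (1) take $M=N$. By (P1) the diagrams of $N^{-p}$ are thin for $p>0$, so the same lemmas give
\[
\End^\bullet(N)\simeq\Hom^\bullet(N^0,N)\cong q^r\ket{\Tr(N\otimes(N^0)^\vee)}.
\]
On the other hand $\widehat N=\Tr(N\otimes K)$, where $K$ is the network on the mirror image of $\Gamma$ with boxes on internal edges only. Thus $\ket{\widehat N}$ is the sum over $p\leq0$ of the shifted columns $\ket{\Tr(N\otimes K^p)}$. By (P1), $K^0=(N^0)^\vee$, and the diagrams of $K^p$ for $p<0$ are reflections of thin diagrams. The two lemmas now give $\ket{\widehat N}\simeq\ket{\Tr(N\otimes(N^0)^\vee)}$.
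\end{proof}

The trees with zero, one and two trivalent vertices give the three formulas of \cite[Proposition 5.14]{H12}. In particular $\End^\bullet(P_n)\simeq q^n\ket{\Tr(P_n)}$. For a single projector, the device of replacing the source by its degree zero part is Hogancamp's; see the proof of \cite[Proposition 6.4]{H12}, and \cite{H17} for a general theory.

\section{Appendix: contractible columns}\label{appendix}

The following is standard; compare the appendix of \cite{H12}. Sums and products are taken in each bidegree.

\begin{lemma}\label{columns}
Let $(C_p,d)$ be complexes of graded modules. Let $C$ be $\bigoplus_{p\leq0}C_p$ or $\prod_{p\geq0}C_p$, with a differential $d+\delta$ in which $\delta$ is given by maps $C_p\to C_{p+1}$. If every $C_p$ is contractible, then so is $C$. If $C_p$ is contractible for $p\neq0$, then $C\simeq C_0$.
\end{lemma}

\begin{proof}
Choose $h$ on each column with $dh+hd=1$. Then $(d+\delta)h+h(d+\delta)=1+u$, where $u=\delta h+h\delta$ raises $p$ by one. The series $\sum_{k\geq0}(-u)^k$ is finite on each summand of the sum, and in each coordinate of the product. So the null-homotopic chain map $1+u$ is invertible, and $C\simeq0$.

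For the second statement, the columns with $p\neq0$ form a quotient complex or a subcomplex of $C$, which is contractible by the first statement. The resulting short exact sequence splits in each degree, so $C\simeq C_0$.
\end{proof}

\end{document}
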